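# The Mathias criterion for tree Prikry forcing: its exact range and the intermediate models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou proved a Mathias criterion for Prikry forcing with a tree of ultrafilters. He asked which trees of filters satisfy it, and what the intermediate models are. We show that the criterion holds exactly when the nodes carrying a non-maximal filter form a scattered set. For trees of P-points, we show that every nontrivial intermediate model is again a tree Prikry extension. Under a strong compactness hypothesis, we characterize the complete subalgebras of tree Prikry forcings, with no restriction on their size.

## 1. Introduction

### Setting

A *tree of filters* is a family $\vec F=\langle F_s:s\in\Sigma\rangle$. Here $\Sigma$ is a nonempty set of finite sequences closed under initial segments, and $F_s$ is a proper filter on $X_s=\{x:sx\in\Sigma\}$. We write $sx$ for $s^\frown\langle x\rangle$. A filter on a larger set that contains $X_s$ is identified with its trace on $X_s$.

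A *selector* is an element $\vec A\in\prod_s F_s$ of the ground model $V$. The forcing $\mathbb P(\vec F)$ consists of the sets
$$T(s,\vec A)=\{t\in\Sigma: s\subseteq t\text{ and }t(i)\in A_{t\restriction i}\text{ for }|s|\le i<|t|\},$$
ordered by inclusion. We call $s$ the *stem*.

The conditions form a base for a topology on $\Sigma$. A set $O$ is open iff $\{x:sx\in O\}\in F_s$ for every $s\in O$. The conditions with stem $s$ form a neighbourhood base at $s$. A set is *scattered* if each of its nonempty subsets has a relatively isolated point.

A *branch* is an $\omega$-sequence $c$, in an extension of $V$, such that $c_n:=c\restriction n$ belongs to $\Sigma$ for all $n$. It *meets* $S$ if some $c_n\in S$. It *passes through* a condition $T$ with stem $s$ if $c_n\in T$ for all $n\ge|s|$. These conditions form a filter $G_c$, and $c$ is *generic* if $G_c$ is $V$-generic. Every generic filter equals $G_c$, where $c$ is the union of its stems.

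A branch is *Mathias* if, for every selector $\vec A$,
$$c(n)\in A_{c_n}\quad\text{for all large }n.$$
Generic branches are Mathias, since a condition $T$ with stem $s$ can be shrunk to $T\cap T(s,\vec A)$. The *Mathias criterion holds for $\vec F$* if every Mathias branch, in every forcing extension, is generic.

In [B], $\Sigma$ consists of the finite increasing sequences from $\kappa$, and all filters contain the final segments. The special cases $F_s=W$, $F_s=W_{|s|}$ and $F_s=W_{\max s}$ are called forcing with a single filter, an $\omega$-sequence and a $\kappa$-sequence, respectively.

The *strongly compact Prikry forcing* $\mathbb P_U$ uses one fine $\kappa$-complete ultrafilter $U$ on $P_\kappa(\lambda)$. Its nodes are the finite $\prec$-increasing sequences, where $x\prec y$ means $x\subseteq y$ and $|x|<|y\cap\kappa|$.

A *$\kappa$-ultrafilter* is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$; we allow $\kappa=\omega$. It is a *P-point* if for any members $C_\alpha$ ($\alpha<\kappa$) there is a member $A$ with $|A\setminus C_\alpha|<\kappa$ for all $\alpha$. Given $1\le m<\omega$ and P-points $D_v$ for $v\in\kappa^{<m}$, their *iterated sum* is the ultrafilter generated by the sets
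$$\{u\in\kappa^m:u(i)\in A_{u\restriction i}\text{ for all }i<m\},\qquad A_v\in D_v.$$

### Previous results

Mathias [M] proved the criterion for a normal measure. Benhamou [B, Theorem 4.18] proved it when every $F_s$ is an ultrafilter. Adkisson and Ben-Neria [AB] gave a choiceless variant, again for ultrafilters. Questions 5.2 and 5.3 of [B] ask which trees of filters satisfy the criterion, and what the intermediate models are.

For one normal measure, Gitik, Kanovei and Koepke [GKK] showed that every intermediate model is generated by a subsequence of the generic. For a $\kappa$-sequence of distinct normal measures, Koepke, Räsch and Schlicht [KRS] showed that the extension is minimal.

Without normality there can be many more subforcings. If $\kappa$ is strongly compact, every forcing of size $\kappa$ that adds no ${<}\kappa$-sequences occurs [BGH]. Consistently, $\mathrm{Add}(\kappa,\kappa^+)$ occurs [BG]. Assuming that $\kappa$ is $2^\lambda$-strongly compact, Benhamou, Thei and Weltsch [BTW] characterized the forcings **of size at most $\lambda$** that are projections of some $\mathbb P_U$ with $U$ on $P_\kappa(\lambda)$. For larger forcings and fixed $\lambda$ they give partial results.

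### New results

**Theorem A.** Let $\vec F$ be any tree of filters, and let $N=\{s:F_s\text{ is not an ultrafilter}\}$.

1. A branch is generic iff it is Mathias and meets every dense subset of $\Sigma$ that lies in $V$. Every Mathias branch that meets $N$ only finitely often is generic.
2. The Mathias criterion holds for $\vec F$ **if and only if $N$ is scattered**.

Benhamou's theorem is the case $N=\emptyset$, and part 2 answers his Question 5.2.

The next theorem shows that intermediate models inherit the description given by the criterion.

**Theorem B.** Let $\kappa$ be $\omega$ or measurable. Let $\vec U$ be a tree of $\kappa$-ultrafilters with $\Sigma\subseteq\kappa^{<\omega}$, let $c$ be generic, and let $M$ be a transitive model of ZFC with $V\subsetneq M\subseteq V[c]$. Assume one of the following.

- **(a)** Every $U_s$ is a P-point, or more generally is isomorphic to an iterated sum of P-points.
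- **(b)** $\kappa>\omega$ and $M$ contains an infinite subset of $\{\pi_{c_n}(c(n)):n<\omega\}$, where $\pi_s:\kappa\to\kappa$ represents $\kappa$ in the ultrapower by $U_s$.

Then $M=V[e]$, where $e$ is generic for a $\kappa$-sequence $\langle W_\alpha:\alpha<\kappa\rangle\in V$ of $\kappa$-ultrafilters.

If every $U_s$ is a P-point, each $W_\alpha$ can be taken Rudin–Keisler below some $U_s$. If every $U_s$ is normal, $M$ is generated by a subsequence of $c$.

This extends [GKK] from one normal measure to arbitrary trees of P-points, and the proof also yields [KRS]. For $\kappa=\omega$ it covers Laver forcing with P-points. Some hypothesis is needed, because $\kappa$ remains regular in the intermediate models of [BGH, BG].

The last theorem determines which subforcings occur as the ultrafilters vary.

**Theorem C.** Let $\kappa$ be regular and uncountable, let $\lambda\ge\kappa$, and put $\theta=\lambda^{<\kappa}$. Suppose that $\kappa$ is $2^\theta$-strongly compact. For a complete Boolean algebra $\mathbb B$, the following are equivalent.

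1. $\mathbb B$ embeds completely into $\mathrm{RO}(\mathbb P_U)$ for some fine $\kappa$-complete ultrafilter $U$ on $P_\kappa(\lambda)$.
2. $\mathbb B$ embeds completely into $\mathrm{RO}(\mathbb P(\vec U))$ for some tree of $\kappa$-complete ultrafilters with at most $\theta$ nodes.
3. The following three conditions hold:
   - **(i)** $\mathbb B\setminus\{0\}$ is a union of at most $\theta$ many $\kappa$-complete filters;
   - **(ii)** $\mathbb B$ adds no bounded subset of $\kappa$;
   - **(iii)** $\mathbb B$ forces that every function from an ordinal below $\kappa$ into $V$ is a union of countably many functions from $V$.

When $\lambda=\kappa$, condition (iii) can be replaced by: $\mathbb B$ forces $\mathrm{cf}(\kappa)\in\{\omega,\kappa\}$.

For $\lambda=\lambda^{<\kappa}$, this removes the size restriction in [BTW] under the same large cardinal hypothesis. Theorems B and C address Question 5.3 for trees of P-points and for the class of all trees of $\kappa$-complete ultrafilters. We do not list the intermediate models of each individual tree outside case (a).

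The rank argument below is of the kind introduced in [BD]. Lemma 2.1 is extracted from [B]. Using a P-point to make the values decided at successor nodes converge is a familiar device for names of reals; see, for example, [GG]. Extending a filter of dense sets by compactness is the method of [BGH, BTW].

## 2. Proof of Theorem A

**Lemma 2.1.** Let $c$ be Mathias, and let $\langle T^s:s\in\Sigma\rangle\in V$, where $T^s$ is a condition with stem $s$. Then $c$ passes through $T^{c_n}$ for all large $n$.

*Proof.* Let $A_t$ be the set of $x$ such that $tx\in T^s$ for each of the finitely many $s\subseteq t$ with $t\in T^s$. This defines a selector. If $c(m)\in A_{c_m}$ for all $m\ge n$, then induction gives $c_m\in T^{c_n}$ for all $m\ge n$. ∎

A subset of $X_s$ is *positive* if it meets every member of $F_s$.

**Lemma 2.2.** For every $S\subseteq\Sigma$ there is an ordinal-valued function $\rho$ on the closure $\overline S$ such that, for $s\in\overline S\setminus S$, the set $\{x:sx\in\overline S,\ \rho(sx)<\rho(s)\}$ is positive.

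*Proof.* Put $S_0=S$. For $\alpha>0$, let $S_\alpha$ consist of $S_{<\alpha}=\bigcup_{\beta<\alpha}S_\beta$ together with all $s$ for which $\{x:sx\in S_{<\alpha}\}$ is positive. By induction, $S_\alpha\subseteq\overline S$. When the sequence stabilizes, its complement is open, so its final value is $\overline S$. Let $\rho(s)$ be the least $\alpha$ with $s\in S_\alpha$. ∎

### Part 1

If $S$ is dense, then the conditions with stem in $S$ are dense. So generic branches meet $S$.

Conversely, suppose that $c$ is Mathias and meets all dense sets of nodes from $V$. Let $D\in V$ be dense in $\mathbb P(\vec F)$, and let $S$ be the set of stems of its members. Each set $\{s\in S:|s|\ge m\}$ is dense, so $c$ meets $S$ infinitely often. Apply Lemma 2.1 with $T^s\in D$ for $s\in S$. This gives $G_c\cap D\ne\emptyset$.

Now suppose that $c$ is Mathias and meets $N$ finitely often. Let $S\in V$ be dense, and take $\rho$ from Lemma 2.2. For $s\notin S\cup N$, the set $\{x:\rho(sx)<\rho(s)\}$ belongs to the ultrafilter $F_s$. If $c$ missed $S$, the ordinals $\rho(c_n)$ would eventually be strictly decreasing. Hence $c$ meets every such $S$ and is generic.

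### Part 2

Suppose that $N$ is scattered. Enumerate it without repetition as $\langle s_\xi:\xi<\zeta\rangle$, with $s_\xi$ isolated in $\{s_\eta:\eta\ge\xi\}$. Choose a condition $T^{s_\xi}$ with stem $s_\xi$ that witnesses this. Every other member of $N\cap T^{s_\xi}$ has index below $\xi$. By Lemma 2.1, a Mathias branch meeting $N$ infinitely often would give an infinite descending sequence of indices. So part 1 applies to every Mathias branch.

Suppose instead that $K\subseteq N$ is nonempty and has no isolated point. Define positive sets $B_s$ as follows.

- For $s\in K$, let $B_s=\{x:sx\in\overline K\}$. If this were not positive, $\{s\}\cup(\Sigma\setminus\overline K)$ would be an open set isolating $s$ in $K$.
- For $s\in\overline K\setminus K$, let $B_s$ be the positive set given by Lemma 2.2 for $K$.
- Otherwise let $B_s=X_s$.

Extend $F_s\cup\{B_s\}$ to an ultrafilter $U_s$. Fix $s_0\in K$, and let $c$ be $\mathbb P(\vec U)$-generic through $T(s_0,\vec B)$. Then $c$ is Mathias for $\vec U$, and hence for $\vec F$. Also $c_n\in\overline K$ for $n\ge|s_0|$.

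For $s\in K$ choose $A_s\in U_s\setminus F_s$, which is possible because $F_s$ is not an ultrafilter. Put $A_s=X_s$ elsewhere. Let $S_m$ be the set of nodes $sx$ with $|s|\ge m$ such that $sx\notin\overline K$ or $x\notin A_s$.

Each $S_m$ is dense in the $\vec F$-topology. Indeed, consider an $\vec F$-condition $T$ whose stem is longer than $m$. If its stem is outside $\overline K$, that stem lies in $S_m$. Otherwise $T$ contains some $s\in K$. Since $A_s\notin F_s$, there is $sx\in T$ with $x\notin A_s$.

Since $c$ is Mathias for $\vec U$, it misses $S_m$ for large $m$. Thus $c$ is Mathias for $\vec F$ but is not $\mathbb P(\vec F)$-generic. ∎

Question 5.2 of [B] also asks how the answer depends on the special case considered.

**Corollary 2.3.** In the setting of [B], the Mathias criterion holds:

1. for a single filter iff it is an ultrafilter;
2. for an $\omega$-sequence iff all but finitely many terms are ultrafilters;
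3. for a $\kappa$-sequence iff $N_0=\{\alpha:W_\alpha\text{ is not an ultrafilter}\}$ is scattered, where $O\subseteq\kappa$ is open when $O\in W_\alpha$ for all $\alpha\in O$.

*Proof.* A union of infinitely many levels has no isolated point. In a nonempty set of nodes of bounded length, a longest node is isolated. This proves 1 and 2.

For 3 we may ignore the root, which does not affect scatteredness. The map $s\mapsto\max s$ is continuous, open and onto. By openness, the preimage of a set without isolated points has no isolated points. Conversely, suppose that $s\in K$ and that an open set $O$ isolates $\max s$ in the image of $K$. Then $\{t\supseteq s:\max t\in O\}$ isolates $s$ in $K$. So $N$ is scattered iff $N_0$ is. ∎

**Example.** Take $\kappa$-ultrafilters $U,U'$ and $Z\in U\setminus U'$. Put $W_\alpha=U$ for $\alpha\in Z$.

- If the remaining $W_\alpha$ are generated by $Z$ and the final segments, then $N_0$ is discrete and the criterion holds.
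- If the remaining $W_\alpha$ equal $U\cap U'$, then $N_0$ has no isolated point and the criterion fails.

The two forcings share a dense subset, consisting of the conditions all of whose nodes end in $Z$. So the criterion is not an invariant of the Boolean completion.

## 3. The ultrafilter attached to a node

Let $\vec U$ be a tree of $\kappa$-complete ultrafilters, where $\kappa\ge\omega$. Let $\mathbb B$ be a complete subalgebra of $\mathbb A=\mathrm{RO}(\mathbb P(\vec U))$. Identifying conditions with their images in $\mathbb A$, put
$$\tau(s)=\{b\in\mathbb B:T\le b\text{ for some condition }T\text{ with stem }s\}.$$
At a node $s$, "almost every $x$" refers to $U_s$.

**Lemma 3.1.**

1. $b\in\tau(s)$ iff $b\in\tau(sx)$ for almost every $x$.
2. The $\tau(s)$ are $\kappa$-complete ultrafilters on $\mathbb B$, and they cover $\mathbb B\setminus\{0\}$.
3. Let $c$ be generic, and let $H$ be the induced generic filter on $\mathbb B$. If $\langle b_s:s\in\Sigma\rangle\in V$ and $b_s\in\tau(s)$ for all $s$, then $b_{c_n}\in H$ for all large $n$. In particular, for each $b\in\mathbb B$, we have $b\in H\Leftrightarrow b\in\tau(c_n)$ for all large $n$.

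*Proof.* (1) For the forward direction, restrict a witnessing condition to the extensions of $sx$. Conversely, suppose that $T^x\le b$ has stem $sx$ for each $x$ in some $A\in U_s$. Then $\{s\}\cup\bigcup_{x\in A}T^x$ is a condition below which the $T^x$ are predense. It therefore lies below $b$.

(2) The intersection of fewer than $\kappa$ conditions with stem $s$ is again such a condition. So $\tau(s)$ is a proper $\kappa$-complete filter. The covering assertion follows from the density of the conditions in $\mathbb A$.

Fix $b$. By (1), the set of $s$ such that neither $b$ nor $-b$ belongs to $\tau(s)$ is open. If nonempty, it contains a condition. An extension of that condition deciding $b$ has its stem in this set, which is impossible.

(3) Choose $T^s\le b_s$ with stem $s$, and apply Lemma 2.1. For the last assertion, let $b_s$ be whichever of $b,-b$ lies in $\tau(s)$. ∎

## 4. Proof of Theorem B

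By the intermediate model theorem [J, Lemma 15.43], $M=V[H]$, where $H$ is the generic filter induced on some complete subalgebra $\mathbb B\in V$ of $\mathbb A$. We will show that $M$ can identify infinitely many of the ultrafilters $\tau(c_n)$, and that their indices form a Mathias branch.

### 4.1. A sufficient condition

List the ultrafilters $\tau(s)$ without repetition as $\langle y_\alpha:\alpha<\mu\rangle$, where $\mu\le\kappa$. Define $f$ by $\tau(s)=y_{f(s)}$, and put $f_s(x)=f(sx)$.

Call $s$ *idle* if $f_s$ is constant almost everywhere. By Lemma 3.1(1), the constant is then $f(s)$. Otherwise call $s$ *active*. For active $s$, the image $(f_s)_*U_s$ is a $\kappa$-ultrafilter, so it contains all final segments. Since $c$ is Mathias, for each $g:\kappa\to\kappa$ in $V$ and all large $n$,
$$
\begin{aligned}
f(c_{n+1})&=f(c_n)&&\text{if }c_n\text{ is idle},\\
f(c_{n+1})&>g(f(c_n))&&\text{if }c_n\text{ is active}.
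\end{aligned}\tag{1}
$$

As $H\notin V$, Lemma 3.1(3) shows that $f(c_n)$ is not eventually constant. So infinitely many $c_n$ are active, and $\mu=\kappa$. Choose $n_0$ from which (1) holds for $g=\mathrm{id}$, and put
$$E=\{f(c_n):n\ge n_0\}.$$
By (1), $E$ has order type $\omega$ and is unbounded in $\kappa$.

**Lemma 4.1.** Suppose that $M$ contains an infinite set $E'\subseteq E$, with increasing enumeration $e$. Then $M=V[e]$, and $e$ is generic for a $\kappa$-sequence of $\kappa$-ultrafilters.

*Proof.* By Lemma 3.1(3), $H=\{b:b\in y_{e(k)}\text{ for all large }k\}$. Hence $M=V[e]$.

Let $\nu(\alpha)=\min(E'\setminus(\alpha+1))$. Choose a $\mathbb B$-name $\dot\nu$ for $\nu$ that is forced to be a function from $\kappa$ to $\kappa$. In $V$, define
$$W'_\alpha=\{Z\subseteq\kappa:\|\dot\nu(\alpha)\in\check Z\|\in y_\alpha\}.$$
These are $\kappa$-complete ultrafilters. If $\langle Z_s\rangle\in V$ and $Z_s\in W'_{f(s)}$ for all $s$, then Lemma 3.1(3) gives
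$$\nu(f(c_n))\in Z_{c_n}\quad\text{for all large }n.\tag{2}$$

Let $g(\alpha)$ be the generator of $W'_\alpha$ when this ultrafilter is principal, and $0$ otherwise. By (1), $e(k+1)>g(e(k))$ for large $k$. By (2), $e(k+1)=g(e(k))$ for all large $k$ such that $W'_{e(k)}$ is principal. So $W'_{e(k)}$ is nonprincipal for large $k$.

Let $\vec W\in V$ be any $\kappa$-sequence of $\kappa$-ultrafilters with $W_{e(k)}=W'_{e(k)}$ for large $k$. For example, replace each principal $W'_\alpha$ by $U_\emptyset$. Given a selector $\vec A$ for $\vec W$, put
$$Z_\alpha=\bigcap\{A_t:\max t=\alpha\}.$$
There are fewer than $\kappa$ finite increasing sequences with maximum $\alpha$, so $Z_\alpha\in W_\alpha$. Apply (2), using $Z_{f(s)}$ when $W_{f(s)}=W'_{f(s)}$ and $\kappa$ otherwise. For large $k$ we obtain
$$e(k+1)\in Z_{e(k)}\subseteq A_{e\restriction(k+1)}.$$
Thus $e$ is Mathias, and it is generic by Theorem A. ∎

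For the rest of this section, fix elements $d_{\alpha,\beta}\in y_\alpha\setminus y_\beta$ for distinct $\alpha,\beta<\kappa$, with $d_{\beta,\alpha}=-d_{\alpha,\beta}$.

### 4.2. P-points

Assume that every $U_s$ is a P-point. We show that $E\in M$.

Fix $s$. For $\alpha\ne f(s)$, Lemma 3.1 gives
$$C_{s,\alpha}=\{x\in X_s:d_{\alpha,f(s)}\notin\tau(sx)\}\in U_s.$$
Choose $A_s\subseteq X_s$ in $U_s$ with $|A_s\setminus C_{s,\alpha}|<\kappa$ for all such $\alpha$. Put
$$a_{s,\alpha}=d_{\alpha,f(s)}\wedge\bigwedge\{d_{\alpha,f(sx)}:x\in A_s\setminus C_{s,\alpha},\ f(sx)\ne\alpha\}.$$
Then $a_{s,\alpha}\in y_\alpha$ by $\kappa$-completeness. Moreover,
$$a_{s,\alpha}\notin\tau(s),\qquad a_{s,\alpha}\notin\tau(sx)\ \text{ if }x\in A_s\text{ and }f(sx)\ne\alpha.\tag{3}$$

Enumerate $\Sigma$ as $\langle t_i:i<\kappa\rangle$, and define
$$b_\alpha=\bigwedge\{a_{t_i,\alpha}:i<\alpha,\ f(t_i)\ne\alpha\},\qquad R(s)=\{\alpha:b_\alpha\in\tau(s)\}.$$
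Since $b_\alpha\in y_\alpha$, we always have $f(s)\in R(s)$.

**Claim.** $R(s)$ is bounded in $\kappa$, and $R(sx)=R(s)\cup\{f(sx)\}$ for almost every $x$.

*Proof.* Let $s=t_i$, and take $\gamma<\kappa$ above both $i$ and $f(s)$. For $\alpha\ge\gamma$ we have $b_\alpha\le a_{s,\alpha}$. So (3) gives $R(s)\subseteq\gamma$, and also $R(sx)\setminus\gamma\subseteq\{f(sx)\}$ for $x\in A_s$. By Lemma 3.1(1) and $\kappa$-completeness, $R(sx)\cap\gamma=R(s)$ for almost every $x$. Finally, $f(sx)\in R(sx)$. ∎

Since $c$ is Mathias, there is $n_1\ge n_0$ such that $R(c_{n+1})=R(c_n)\cup\{f(c_{n+1})\}$ for all $n\ge n_1$. Lemma 3.1(3) now gives
$$\{\alpha:b_\alpha\in H\}=R(c_{n_1})\cup\{f(c_n):n>n_1\}.$$
The left side belongs to $M$, and $R(c_{n_1})$ is bounded. So $M$ contains a final segment of $E$, and hence $E$ itself. Apply Lemma 4.1 with $E'=E$.

It remains to identify the ultrafilters. Call an active node $s$ *good* if $(f_s)_*U_s=W'_{f(s)}$. For each active $s$ that is not good, choose $Z_s\in W'_{f(s)}\setminus(f_s)_*U_s$. Suppose that $c_n$ is such a node and $n$ is large. Then (2) gives $f(c_{n+1})=\nu(f(c_n))\in Z_{c_n}$, while the Mathias property gives $f(c_{n+1})\notin Z_{c_n}$. Thus all but finitely many active $c_n$ are good.

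Every $e(k)$ equals $f(c_n)$ for some active $c_n$. In Lemma 4.1 we may therefore take $W_\alpha=W'_\alpha$ when $\alpha=f(s)$ for some good $s$, and $W_\alpha=U_\emptyset$ otherwise. This proves the Rudin–Keisler assertion.

### 4.3. Normal measures

Assume that every $U_s$ is normal. Normal measures are selective P-points. So §4.2 applies, and for each good $s$ the function $f_s$ is injective on some $B_s\in U_s$.

Suppose that $s,t$ are good and $f(s)=f(t)$. Then $(f_t\restriction B_t)^{-1}\circ(f_s\restriction B_s)$ is a bijection between measure-one sets that carries $U_s$ to $U_t$. By normality, neither it nor its inverse is regressive on a measure-one set. So it is the identity almost everywhere. Hence $U_s=U_t$, and $f_s=f_t$ almost everywhere.

For each value $\alpha$ of $f$ on good nodes, fix a good $s$ with $f(s)=\alpha$, and put $g_\alpha=f_s\restriction B_s$. Let $\langle m_k:k<\omega\rangle$ enumerate the $n\ge n_0$ for which $c_n$ is active. The Mathias property gives
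$$e(k+1)=g_{e(k)}(c(m_k))\quad\text{for all large }k.$$
The $g_\alpha$ are injective, so $e$ and $\langle c(m_k):k<\omega\rangle$ can be recovered from each other over $V$. Thus this subsequence generates $M$.

This also recovers [KRS]. If the measure at $s$ determines $\max s$, then $f(s)$ determines $\max s$ for good $s$. So almost no successor of an idle node is good. A sufficiently late idle $c_n$ would then be followed only by idle nodes, which is impossible. Hence all late $c_n$ are active, and $M=V[c]$.

### 4.4. Iterated sums

We reduce the general case of (a) to §4.2. We may assume $\Sigma=\kappa^{<\omega}$, since assigning $U_\emptyset$ to any new nodes leaves $c$ Mathias.

Let $h_s:\kappa\to\kappa^{m_s}$ be a bijection carrying $U_s$ to the iterated sum of P-points $\langle D^s_v:v\in\kappa^{<m_s}\rangle$. Define $\emptyset^*=\emptyset$ and $(sx)^*=s^*{}^\frown h_s(x)$. Every member of $\kappa^{<\omega}$ is uniquely of the form $s^*{}^\frown v$ with $|v|<m_s$. Attach $D^s_v$ to this node.

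Given a selector $\vec A$ for the new tree, the set
$$\{x:h_s(x)(i)\in A_{s^*{}^\frown(h_s(x)\restriction i)}\text{ for all }i<m_s\}$$
belongs to $U_s$. Hence $c^*=\bigcup_n(c_n)^*$ is Mathias for a tree of P-points, and so it is generic. Since $V[c^*]=V[c]$, §4.2 applies.

### 4.5. Case (b)

For $\alpha<\gamma<\kappa$, put
$$w_{\alpha,\gamma}=\bigwedge\{d_{\alpha,\beta}:\beta<\gamma,\ \beta\ne\alpha\}.$$
For fixed $\gamma$, these elements are pairwise disjoint.

Fix $s$. For almost every $x$ we have $f(s)<\pi_s(x)$. We claim that also $w_{f(s),\pi_s(x)}\in\tau(sx)$ for almost every $x$. Otherwise, the $\kappa$-completeness of $\tau(sx)$ gives, for almost every $x$, some $\beta(x)<\pi_s(x)$ with $d_{f(s),\beta(x)}\notin\tau(sx)$. Since $\pi_s$ represents $\kappa$, the function $\beta$ is constant almost everywhere. This contradicts Lemma 3.1(1).

Put $\kappa_n=\pi_{c_n}(c(n))$. Apply Lemma 3.1(3), assigning $w_{f(s),\pi_s(x)}$ to the node $sx$ when this element is defined and belongs to $\tau(sx)$, and assigning $1$ otherwise. Together with the Mathias property, this shows that for large $n$,
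$$f(c_n)\text{ is the unique }\alpha<\kappa_n\text{ with }w_{\alpha,\kappa_n}\in H.$$
From an infinite set of the $\kappa_n$, with finitely many removed, $M$ therefore computes an infinite subset of $E$. Lemma 4.1 completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Call a set *small* if it has size less than $\kappa$. The hypothesis gives a fine $\kappa$-complete ultrafilter on $P_\kappa(Z)$ whenever $|Z|\le2^\theta$.

Consequently, every proper $\kappa$-complete filter on a set of size at most $\theta$ extends to a $\kappa$-complete ultrafilter. To see this, choose a point in the intersection of each small subfamily of the filter, and push a fine ultrafilter forward along this choice. In particular, $\kappa$ is measurable and hence inaccessible.

The implication $1\Rightarrow2$ is immediate.

### $2\Rightarrow3$

Lemma 3.1(2) gives (i). It also gives (ii): if $b\in\tau(s)$, then $\tau(s)$ contains an element below $b$ that decides every member of a given small subset of $\mathbb B$. The same argument applies to $\mathbb A$.

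For (iii), let $\dot g$ be a $\mathbb B$-name for a function from $\mu<\kappa$ into $V$. In $V$, define partial functions
$$g_s=\{(\xi,z):\|\dot g(\xi)=\check z\|\in\tau(s)\}.$$
By $\kappa$-completeness, $\|\check g_s\subseteq\dot g\|\in\tau(s)$. Let $c$ and $H$ be as in Lemma 3.1(3). That lemma gives $\dot g^H=\bigcup_{n\ge n_0}g_{c_n}$ for some $n_0$.

The sequence of domains of the $g_{c_n}$ is coded by a bounded subset of $\kappa$, so it lies in $V$. Restricting $\dot g^H$ to these domains gives the required decomposition in $V[H]$. Every nonzero element of $\mathbb B$ belongs to some such $H$, so (iii) is forced.

### $3\Rightarrow1$

By (i), each element of $\mathbb B$ is determined by which of the given filters contain it, and every antichain has size at most $\theta$. So both $\mathbb B$ and the set $\mathcal M$ of its maximal antichains have size at most $2^\theta$.

We will use the Prikry sequence to move between $\kappa$-complete ultrafilters on $\mathbb B$. Each maximal antichain will carry a counter that, from some point on, decreases until the antichain is met.

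**Step 1. $\mathbb B\setminus\{0\}$ is covered by a set $Y$ of at most $\theta$ many $\kappa$-complete ultrafilters.**

Let $F$ be one of the filters in (i). For small $\sigma\subseteq\mathbb B$, use (ii) to choose a nonzero $b_\sigma\le\bigwedge(\sigma\cap F)$ that lies below $a$ or below $-a$ for each $a\in\sigma$. Fix a fine $\kappa$-complete ultrafilter on $P_\kappa(\mathbb B)$. Then
$$\{a:b_\sigma\le a\text{ for almost every }\sigma\}$$
is a $\kappa$-complete ultrafilter extending $F$. This proves Step 1.

Say that $b>0$ *decides* $\sigma\subseteq\mathcal M$ if $b$ lies below a member of each antichain in $\sigma$. Let $\delta(\sigma)$ be the join of all elements deciding $\sigma$. Note that $\delta(\sigma)$ decreases as $\sigma$ grows.

**Step 2. For each $y\in Y$ there is $k_y:\mathcal M\to\omega$ such that, for all small $\sigma\subseteq\mathcal M$,**
$$\delta(\sigma)\in y\quad\Longleftrightarrow\quad k_y\text{ is bounded on }\sigma.\tag{4}$$

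Fix a small $\sigma$. Let $\dot g$ name the function that chooses from each $\mathcal A\in\sigma$ its member in the generic filter. For $\sigma'\subseteq\sigma$ we have $\delta(\sigma')=\|\dot g\restriction\sigma'\in V\|$.

By (iii), it is forced that there is $l:\sigma\to\omega$ with $\dot g\restriction\{\mathcal A:l(\mathcal A)\le m\}\in V$ for every $m$. By (ii), such an $l$ lies in $V$. There are fewer than $\kappa$ functions from $\sigma$ to $\omega$, and $y$ is $\kappa$-complete. So one of these functions, $l_\sigma$, satisfies
$$\delta(\{\mathcal A\in\sigma:l_\sigma(\mathcal A)\le m\})\in y\quad\text{for all }m.$$

Fix a fine $\kappa$-complete ultrafilter on $P_\kappa(\mathcal M)$, and let $\ell(\mathcal A)$ be the value of $l_\sigma(\mathcal A)$ for almost every $\sigma$. On any small set, $\ell$ agrees with some $l_\sigma$. Therefore
$$\text{if }\ell\text{ is bounded on a small set }\sigma',\text{ then }\delta(\sigma')\in y.\tag{5}$$

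Write $\mathcal A'\preceq\mathcal A$ if there is $b\in y$ such that, for every $a'\in\mathcal A'$, the element $a'\wedge b$ lies below a member of $\mathcal A$. Define
$$k_y(\mathcal A)=\min\{\ell(\mathcal A'):\mathcal A'\preceq\mathcal A\}.$$

Suppose that $k_y$ is bounded on a small $\sigma$. For each $\mathcal A\in\sigma$, choose $\mathcal A'$ attaining the minimum and a witness $b_{\mathcal A}\in y$. Let $\sigma'$ be the set of these $\mathcal A'$. Then
$$\delta(\sigma)\ge\delta(\sigma')\wedge\bigwedge_{\mathcal A\in\sigma}b_{\mathcal A},$$
and the right side belongs to $y$ by (5).

Conversely, suppose that $\delta(\sigma)\in y$. Take a maximal antichain $\mathcal A'$ each of whose members either decides $\sigma$ or is disjoint from $\delta(\sigma)$. The element $\delta(\sigma)$ witnesses $\mathcal A'\preceq\mathcal A$ for all $\mathcal A\in\sigma$. So $k_y\le\ell(\mathcal A')$ on $\sigma$. This proves (4).

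**Step 3. The transition filters.**

Let $Q$ be the set of pairs $q=(y,h)$, where $y\in Y$ and $h:\omega\to\omega$ is nondecreasing and unbounded. Then $|Q|\le\theta$. Put $y_q=y$ and $r_q=h\circ k_y$. The equivalence (4) remains true with $r_q$ in place of $k_y$. Define
$$[b]=\{q':b\in y_{q'}\},\qquad C_{q,\mathcal A}=\{q':y_{q'}\cap\mathcal A\ne\emptyset\ \text{ or }\ r_{q'}(\mathcal A)<r_q(\mathcal A)\}.$$

We claim that the sets $[b]$ for $b\in y_q$ and $C_{q,\mathcal A}$ for $\mathcal A\in\mathcal M$ generate a proper $\kappa$-complete filter $D_q$ on $Q$.

Since $y_q$ is $\kappa$-complete, it suffices to consider one $b\in y_q$ and a small $\sigma\subseteq\mathcal M$. Put $\sigma_m=\{\mathcal A\in\sigma:r_q(\mathcal A)\le m\}$. By (4),
$$b'=b\wedge\bigwedge_{m<\omega}\delta(\sigma_m)\in y_q.$$
Choose a nonzero $b''\le b'$ deciding $\sigma_0$, and choose $y'\in Y$ containing $b''$.

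By (4) for $y'$, there is a strictly increasing $g:\omega\to\omega$ with $k_{y'}\le g(m)$ on $\sigma_{m+1}$. Put
$$h'(i)=\min\{m:i\le g(m)\},\qquad q'=(y',h').$$
Then $q'\in[b]$. Let $\mathcal A\in\sigma$. If $r_q(\mathcal A)=0$, then $y'$ meets $\mathcal A$. If $r_q(\mathcal A)=m+1$, then $r_{q'}(\mathcal A)\le m$. In both cases $q'\in C_{q,\mathcal A}$, which proves the claim.

**Step 4. There are a fine $\kappa$-complete ultrafilter $U$ on $P_\kappa(\lambda)$ and maps $\varphi_q:P_\kappa(\lambda)\to Q$ with $D_q\subseteq(\varphi_q)_*U$ for all $q$.**

Consider the pairs $(z,u)$, where $z\in P_\kappa(\lambda)$ and $u$ is a small partial function from $Q$ to $Q$. There are $\theta$ such pairs, and each $z$ has $\theta$ supersets in $P_\kappa(\lambda)$. Recursively choose distinct $x_{z,u}\supseteq z$ in $P_\kappa(\lambda)$. Put $\varphi_q(x_{z,u})=u(q)$ when $q\in\operatorname{dom}u$, and define the remaining values arbitrarily.

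Now consider the sets $\{x:\xi\in x\}$ for $\xi<\lambda$, and $\varphi_q^{-1}[Z]$ for $q\in Q$ and $Z\in D_q$. By Step 3, any small family of these sets has a common element of the form $x_{z,u}$. Let $U$ be a $\kappa$-complete ultrafilter containing all of them.

**Step 5. The embedding.**

Fix a surjection $\psi:P_\kappa(\lambda)\to Q$. Label the nonempty nodes of $\mathbb P_U$ by
$$q(\langle x\rangle)=\psi(x),\qquad q(sx)=\varphi_{q(s)}(x)\quad(s\ne\emptyset).$$
Let $c$ be generic, and put $q_n=q(c_n)$ for $n\ge1$. If $\langle Z_q\rangle\in V$ and $Z_q\in D_q$ for all $q$, the Mathias property gives
$$q_{n+1}\in Z_{q_n}\quad\text{for all large }n.\tag{6}$$

For $b\in\mathbb B$, apply (6) with $Z_q=[b]$ if $b\in y_q$, and $Z_q=[-b]$ otherwise. This shows that the truth value of "$b\in y_{q_n}$" is eventually constant. Hence
$$H=\{b:b\in y_{q_n}\text{ for all large }n\}$$
is an ultrafilter on $\mathbb B$.

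For $\mathcal A\in\mathcal M$, apply (6) with $Z_q=[a]$ if $y_q\cap\mathcal A=\{a\}$, and $Z_q=C_{q,\mathcal A}$ if $y_q\cap\mathcal A=\emptyset$. From some point on, the natural number $r_{q_n}(\mathcal A)$ strictly decreases until $y_{q_n}$ contains a member $a$ of $\mathcal A$. That member then stays in all later $y_{q_n}$, so $a\in H$. Thus $H$ is $V$-generic.

Finally, given $b>0$, choose $x$ with $b\in y_{\psi(x)}$. The nodes $t\supseteq\langle x\rangle$ such that $b\in y_{q(t\restriction n)}$ for $1\le n\le|t|$ form a condition, and this condition forces $b\in\dot H$. Therefore $b\mapsto\|b\in\dot H\|$ is an injective complete homomorphism from $\mathbb B$ into $\mathrm{RO}(\mathbb P_U)$.

### The case $\lambda=\kappa$

Here $\theta=\kappa$. Assume (i) and (ii).

Suppose that (iii) holds and $\kappa$ becomes singular. A cofinal map from a smaller ordinal into $\kappa$ is then a countable union of ground-model functions, each of which is bounded. So $\kappa$ has cofinality $\omega$.

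Conversely, suppose that $\mathrm{cf}(\kappa)\in\{\omega,\kappa\}$ is forced. By the $\kappa^+$-chain condition, it suffices to verify (iii) for functions $g:\mu\to\kappa$ with $\mu<\kappa$. If $\kappa$ remains regular, then $g\in V$ by (ii). If $\langle\gamma_n:n<\omega\rangle$ is cofinal in $\kappa$, then $g$ is the union of the functions $g\cap(\mu\times\gamma_n)$, which lie in $V$ by (ii). This completes the proof of Theorem C. ∎

**Corollary 5.1.** Under the hypotheses of Theorem C, $\mathrm{RO}(\mathrm{Add}(\kappa,2^\theta))$ embeds completely into $\mathrm{RO}(\mathbb P_U)$ for some fine $\kappa$-complete $U$ on $P_\kappa(\lambda)$.

*Proof.* Since $\theta^{<\kappa}=\theta$, the Engelking–Karłowicz theorem [EK] gives $\theta$ functions from the cardinal $2^\theta$ to $2$ such that every small partial function extends to one of them. The small restrictions of each of these functions generate a $\kappa$-complete filter, which gives (i). The forcing is $\kappa$-closed, which gives (ii) and (iii). ∎

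The number $2^\theta$ is optimal, since (i) implies $|\mathbb B|\le2^\theta$.

**Remark.** The introduction of [BTW] states that $\mathbb P_U$ never projects to $\mathrm{Add}(\kappa,\kappa^{++})$ when $U$ is a fine $\kappa$-complete ultrafilter on $P_\kappa(\kappa^+)$. Corollary 5.1 shows that this statement needs a further hypothesis. Our proofs use no result of [BTW], and this instance can be checked using only Steps 4 and 5.

For that check, take $Q$ to be the Engelking–Karłowicz family. Let $D_q$ be generated by the sets $\{q':p\subseteq q'\}$ for small $p\subseteq q$, and $\{q':q'\text{ extends a member of }\mathcal A\}$ for maximal antichains $\mathcal A$ of the Cohen forcing. By $\kappa$-closure, these sets generate a proper $\kappa$-complete filter. By (6), the functions $q_n$ converge pointwise, and their limit extends a member of every such $\mathcal A$.
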